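\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title{A short construction of a bouquet of pseudo-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benitez and Rempe that there is a
transcendental entire function of disjoint type and lower order $1/2$ whose
Julia continua are all pseudo-arcs.

The shape of the tract is determined in advance by a greedy rule for an
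explicit map of the half-line. The entire function is then obtained from one
quasiconformal change of coordinates and one Cauchy integral.
\end{abstract}

\maketitle

\section{Introduction}

The Julia sets of many familiar transcendental entire functions are unions of
curves to infinity. Such curves were first noticed by Fatou~\cite{fatou}, and
Eremenko~\cite{eremenko} asked whether every point that escapes to infinity
under iteration lies on a curve of escaping points reaching infinity.
Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher~\cite{RRRS} found a
counterexample in the following class.

\begin{defn}[Disjoint type]
A transcendental entire function $f$ has \emph{disjoint type} if some bounded
Jordan domain $D$ satisfies $f(\overline D)\subset D$ and
$f\colon f^{-1}(\C\setminus D)\to\C\setminus D$ is a covering map.
\end{defn}

The Julia set $J(f)$ of such a function has uncountably many components, all
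closed and unbounded~\cite[Theorem~7.2]{sixsmith}. A component together with
the point $\infty$ is called a \emph{Julia continuum}.
Rempe~\cite{arclike} showed, as part of a general study of these continua,
that they can all be pseudo-arcs (see Section~\ref{sec:background}); in that
case $J(f)$ contains no arc at all. Benitez and Rempe~\cite{BR} gave a more
direct construction, which also achieves the least possible lower order. Our
purpose is to give a much shorter proof of their result
\cite[Theorems~1.4 and~1.5]{BR}.

\begin{thm}[A bouquet of pseudo-arcs]\label{thm:main}
There is an entire function $f$ of disjoint type such that every Julia
continuum of $f$ is a pseudo-arc and
\[ \liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log r}=\frac12,
   \qquad\text{where } M(r,f)=\max_{|z|=r}|f(z)|. \]
\end{thm}

The last section of~\cite{BR} indicates how quasiconformal folding gives, in
addition, an example with only two singular values. We do not treat that
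supplement here.

Let us compare the two proofs. In~\cite{BR}, a strip is turned into a
\emph{tract} by inserting S-shaped ``wiggles'', and the real part of the
conformal map from a half-plane onto the tract defines a map $\phi$ of a
half-line. The wiggles must be placed so that the iterates of $\phi$ become
crooked, in the sense used by Henderson~\cite{henderson}. But each new wiggle
changes the conformal map everywhere. Much of the work in~\cite{BR} goes into
controlling this change for arbitrarily high iterates, and into counting the
intervals that are not yet mapped crookedly.

We keep the wiggles, the reduction to one dimension and Henderson's notion of
crookedness. Three things are done differently.
\begin{enumerate}[(1)]
\item We \emph{prescribe} $\phi$ by a formula, and parametrise the tract
quasiconformally. Adding a wiggle $[r,R]$ then does not change any iterate of
$\phi$ on $[0,R]$, so no kernel convergence or perturbation estimate is
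needed. The straightening is done once, at the end, and costs only a bounded
error. (That expansion absorbs a quasiconformal change of coordinates is the
idea behind Rempe's rigidity theorem~\cite{rigidity}.)
\item As in~\cite{BR}, wiggles go over intervals that an iterate $\phi^n$
maps across a given interval. But we keep $n$ fixed and treat these intervals
greedily from left to right. The process stops simply because $\phi^n$ is
proper for every arrangement of wiggles, so there is nothing to count.
\item The address of a Julia continuum only truncates $\phi$, by making it
constant on an initial interval. The intervals in (2) automatically avoid the
truncated parts, so all Julia continua are handled at once.
\end{enumerate}
We also replace the realisation theorems
\cite{bishop,rigidity,approx} quoted in~\cite{BR} by a short direct argument,
a variant of the Cauchy integral method of \cite[Section~7]{RRRS}
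and~\cite{approx}. As in \cite{RRRS,BR}, the lower order comes from long
stretches without wiggles.

\subsection*{Structure of the paper}
Section~\ref{sec:background} lists the definitions and textbook facts that we
use. The next three sections involve no complex analysis: we define $\phi$ in
Section~\ref{sec:models}, give a criterion for pseudo-arcs in
Section~\ref{sec:condition}, and place the wiggles in
Section~\ref{sec:placing}. Section~\ref{sec:tracts} describes the tract,
Section~\ref{sec:approx} the entire function, and Section~\ref{sec:proof}
completes the proof.

\subsection*{Notation}
We write $\HH_c=\{\re w>c\}$, $\HH=\HH_0$ and $S=\{|\im\zeta|<\pi\}$. The open
disc of radius $r$ about $w$ is $D(w,r)$, the principal logarithm is $\Log$,
and $d$ is the distance in the spherical metric $2|dz|/(1+|z|^2)$. For
positive quantities, $a\asymp b$ means that $a/b$ lies between two positive
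constants.

\section{Background}\label{sec:background}

A \emph{continuum} is a non-empty compact connected metric space.

\begin{defn}[Pseudo-arcs]
A continuum is \emph{arc-like} if it has continuous maps onto $[0,1]$ whose
fibres have arbitrarily small maximal diameter. It is \emph{hereditarily
indecomposable} if any two subcontinua that meet are nested. A continuum with
both properties is a \emph{pseudo-arc}.
\end{defn}

All pseudo-arcs are homeomorphic~\cite{bing}, but we shall not need this. We
use the following standard facts; see \cite[Chapters~3 and~5]{AIM} for the
first two and \cite[Chapter~1]{pommerenke} for the third.

\smallskip\noindent\emph{The measurable Riemann mapping theorem.}
If $h_0\colon\HH\to\C$ is a quasiconformal embedding, then there is a
quasiconformal homeomorphism $\psi$ of $\C$ with $\psi(0)=0$ such that
$\psi\circ h_0$ is holomorphic and $\bar\partial\psi=0$ almost everywhere
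outside $h_0(\HH)$.

\smallskip\noindent\emph{Quasisymmetry.}
For each quasiconformal homeomorphism $\psi$ of $\C$ there is $K$ such that
\begin{equation}\label{eq:qs}
 |a-c|\le|b-c|\quad\Longrightarrow\quad
 |\psi(a)-\psi(c)|\le K|\psi(b)-\psi(c)|.
\end{equation}

\noindent\emph{Koebe's theorems.}
If $g$ is univalent on $D(w,r)$, then $g(D(w,r))$ contains
$D(g(w),r|g'(w)|/4)$. If $g$ is univalent on $\HH_c$, then $g(t)=O(t^2)$ as
$t\to+\infty$.

\section{A family of one-dimensional models}\label{sec:models}

\begin{defn}[Patterns]
A \emph{pattern} is a finite or infinite collection $\W$ of compact intervals
in $[0,\infty)$, called \emph{wiggles}, that have length at least $6$ and
pairwise disjoint interiors.

Let $\gamma\colon\R\to\R$ be the unit-speed path with $\gamma(u)=u$ for
$u\le0$ that always moves to the right, except that on first reaching the
right end of a wiggle it returns once to the left end of that wiggle. The
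\emph{model map} of $\W$ is
\[ \phi=\phi_{\W}\colon[0,\infty)\to[0,\infty),\qquad
   \phi(t)=\gamma\bigl(2\log(1+t/4)\bigr). \]
\end{defn}

Thus each wiggle $[r,R]$ has a \emph{passage}: a time interval of length
$3(R-r)$ during which $\gamma$ runs from $r$ to $R$, back to $r$, and again to
$R$. We have $\gamma\le r$ before the passage and $\gamma\ge R$ after it. For
every pattern,
\begin{equation}\label{eq:phi}
 \phi(0)=0,\qquad |\phi(t)-\phi(t')|\le\tfrac12|t-t'|,\qquad
 \lim_{t\to\infty}\phi(t)=\infty .
\end{equation}

\begin{defn}[Crossings]
Let $\Phi$ be a continuous real function on $[0,\infty)$, and let $B<C$. An
interval $[r,R]$ is a \emph{crossing} of $[B,C]$ by $\Phi$ if
$\{\Phi(r),\Phi(R)\}=\{B,C\}$ and $B<\Phi<C$ on $(r,R)$.
\end{defn}

Different crossings have disjoint interiors. If $\Phi(p)<B$ and $\Phi(q)>C$,
then some crossing lies strictly between $p$ and $q$. By~\eqref{eq:phi}, the
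crossings by an iterate $\phi^n$ have length at least $C-B$ and lie in a
bounded set. So \emph{for every pattern, there are only finitely many
crossings of $[B,C]$ by $\phi^n$.}

\begin{defn}[Crooked patterns]\label{defn:crooked}
A \emph{target} is an interval $[B,C]$ with integer endpoints, $B\ge1$ and
$C\ge B+6$. A pattern $\W$ is \emph{crooked} if, for every target $[B,C]$,
there is $n$ such that all crossings of $[B,C]$ by $\phi^n$ belong to $\W$.
\end{defn}

\section{A criterion for pseudo-arcs}\label{sec:condition}

In this section, $\phi$ is the model map of a crooked pattern. For $b\ge0$ we
define the \emph{truncation} $\phi_{[b]}(t)=\phi(\max(t,b))$, which is again
$\frac12$-Lipschitz.

\begin{lem}[Truncations are crooked]\label{lem:crooked}
Let $[B,C]$ be a target, let $b_1,b_2,\ldots\ge0$, and set
$\Phi_j=\phi_{[b_1]}\circ\dots\circ\phi_{[b_j]}$. Then there is $N$ with the
following property. If $\Phi_N(p)<B$ and $\Phi_N(q)>C$, then there are
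$t_1<t_2<t_3$ between $p$ and $q$ with
\[ \Phi_N(t_1)=\Phi_N(t_3)=B\quad\text{and}\quad\Phi_N(t_2)=C. \]
\end{lem}
\begin{proof}
We first show by induction that $\Phi_j=\phi^j$ on every crossing $[r,R]$ of
$[B,C]$ by $\Phi_j$. This is trivial for $\Phi_0=\mathrm{id}$. For $j\ge1$,
the map $\Phi_j$ is constant on $[0,b_j]$ but does not repeat the value
$\Phi_j(r)$ in $(r,R)$. So $b_j\le r$, and $\Phi_j=\Phi_{j-1}\circ\phi$ on
$[r,R]$. On the interval $\phi((r,R))$ we have $B<\Phi_{j-1}<C$. The distinct
points $\phi(r)$ and $\phi(R)$ lie in the closure of this interval but not in
the interval itself, so they are its endpoints. Hence $\phi([r,R])$ is a
crossing by $\Phi_{j-1}$, and the inductive hypothesis applies to it.

Now take $n$ as in Definition~\ref{defn:crooked}. By what we have just shown,
every crossing of $[B,C]$ by $\Phi_n$ is a wiggle. Put $N=n+1$, and let $p,q$
be as in the statement. Since $\Phi_N$ is constant on $[0,b_N]$, at most one
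of $p,q$ lies in that interval, and we may move it to $b_N$. Then
$\Phi_N=\Phi_n\circ\phi$ between $p$ and $q$. Some crossing $[r,R]$ by
$\Phi_n$ lies strictly between $\phi(p)$ and $\phi(q)$. As $[r,R]$ is a
wiggle, its whole passage takes place between the times $2\log(1+p/4)$ and
$2\log(1+q/4)$. So, between $p$ and $q$, the map $\phi$ takes the values
$r,R,r,R$ in turn, and $\Phi_N$ takes the values $B,C,B,C$ or $C,B,C,B$.
\end{proof}

The next result plays the role of \cite[Lemma~1]{henderson} and of the
sufficient condition in \cite[Section~5]{BR}.

\begin{thm}[Criterion for pseudo-arcs]\label{thm:criterion}
Let $X\subset\C$ be closed, connected and unbounded. Suppose that there are a
constant $\Delta>0$, numbers $b_n\ge0$ and continuous functions
$x_n\colon X\to[0,\infty)$ such that $x_0(z)\to\infty$ as $z\to\infty$ and,
for all $z,z'\in X$ and $n\ge0$,
\begin{align}
 \bigl|x_n(z)-\phi_{[b_{n+1}]}(x_{n+1}(z))\bigr|&\le\Delta,\label{eq:shadow}\\
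 d(z,z')&\le\Delta\,2^{-n}\bigl(1+|x_n(z)-x_n(z')|\bigr).\label{eq:separate}
\end{align}
Then $\hat X=X\cup\{\infty\}$ is a pseudo-arc.
\end{thm}
\begin{proof}
By~\eqref{eq:shadow} and induction, each $x_n$ extends continuously to
$\hat X$ by $x_n(\infty)=\infty$. Its image is a non-degenerate compact
interval in $[0,\infty]$, and its fibres have diameter at most $\Delta2^{-n}$
by~\eqref{eq:separate}. So $\hat X$ is arc-like.

Suppose that $Y,Z\subset\hat X$ are subcontinua that meet but are not nested.
The sets $Y\setminus Z$ and $Z\setminus Y$ are non-empty and relatively open
in non-degenerate continua, so we can choose finite points
$p\in Y\setminus Z$ and $q\in Z\setminus Y$. By~\eqref{eq:separate}, there is
$m$ such that $|x_m-x_m(p)|>4\Delta+8$ on $Z$ and $|x_m-x_m(q)|>4\Delta+8$ on
$Y$. By symmetry, assume that $x_m(p)<x_m(q)$. Since $x_m(Y)$ and $x_m(Z)$ are
intervals,
\[ x_m>x_m(p)+4\Delta+8\ \text{ on }Z,\qquad
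   x_m<x_m(q)-4\Delta-8\ \text{ on }Y. \]
Let $B$ be the least integer greater than $x_m(p)+2\Delta$, and $C$ the
greatest integer less than $x_m(q)-2\Delta$. Then $[B,C]$ is a target. Apply
Lemma~\ref{lem:crooked} to it and to the sequence $b_{m+1},b_{m+2},\dots$, and
write $\Phi=\Phi_N$ and $x=x_{m+N}$. By~\eqref{eq:shadow},
\[ |x_m-\Phi\circ x|\le\Delta(1+\tfrac12+\tfrac14+\cdots)=2\Delta
   \quad\text{on }X. \]
Hence $\Phi(x(p))<B$ and $\Phi(x(q))>C$. Moreover, $\Phi>B$ at all finite
points of $x(Z)$, and $\Phi<C$ at all finite points of $x(Y)$.

The lemma gives $t_1<t_2<t_3$ in the interval $x(Y\cup Z)$ at which $\Phi$
takes the values $B,C,B$. Then $t_1,t_3\notin x(Z)$, so both belong to the
interval $x(Y)$. Thus $t_2\in x(Y)$, which contradicts $\Phi(t_2)=C$.
\end{proof}

\section{Placing the wiggles}\label{sec:placing}

\begin{lem}[Adding wiggles]\label{lem:adding}
Let $\W\subsetneq\tilde\W$ be patterns with model maps $\phi$ and
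$\tilde\phi$, and let $[r,R]$ be the leftmost element of
$\tilde\W\setminus\W$. Then
\begin{enumerate}[(a)]
\item $\tilde\phi^n=\phi^n$ on $[0,R]$ for all $n$;\label{it:same}
\item $\tilde\phi(t)=\phi(t)$ whenever $\tilde\phi(t)<r$.\label{it:low}
\end{enumerate}
\end{lem}
\begin{proof}
The paths $\gamma$ and $\tilde\gamma$ agree until they first reach $R$, and
from then on $\tilde\gamma\ge r$. This gives~\ref{it:low}. They do not reach
$R$ before time $R$, and $2\log(1+t/4)\le t$, so $\tilde\phi=\phi$ on $[0,R]$.
As $\phi$ maps this interval into itself, \ref{it:same} follows.
\end{proof}

\begin{prop}[The greedy step]\label{prop:greedy}
Let $\W$ be a pattern contained in $[0,\rho]$, and let $[B,C]$ be a target.
Then there are $n$ and a finite pattern $\tilde\W\supset\W$ whose new wiggles
lie in $(\rho,\infty)$ and are exactly the crossings of $[B,C]$ by
$\tilde\phi^n$.
\end{prop}
\begin{proof}
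Fix $n$ with $2^{-n}\rho<B$. By~\eqref{eq:phi}, whatever the pattern, all
crossings of $[B,C]$ by the $n$-th iterate of its model map lie in
$(\rho,\infty)$.

Starting with $\V_0=\W$, suppose that $\V_j=\W\cup\{I_1,\dots,I_j\}$ is a
pattern and that $I_1,\dots,I_j$ are the first $j$ crossings by
$\phi_{\V_j}^n$, counted from the left. If there are no others, we are done.
Otherwise let $I_{j+1}$ be the next one. It has length at least $6$ and lies
to the right of all earlier wiggles, so $\V_{j+1}=\V_j\cup\{I_{j+1}\}$ is a
pattern. By Lemma~\ref{lem:adding}\ref{it:same}, the $n$-th iterate is
unchanged up to the right end of $I_{j+1}$. So $I_1,\dots,I_{j+1}$ are the
first $j+1$ crossings by $\phi_{\V_{j+1}}^n$, and we can continue.

If this never stopped, then $\V=\bigcup_j\V_j$ would be a pattern and, by the
same lemma, every $I_j$ would be a crossing by $\phi_{\V}^n$. But there are
only finitely many such crossings.
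\end{proof}

\begin{thm}[Existence of crooked patterns]\label{thm:pattern}
There are a crooked pattern $\W$ and numbers $1\le\sigma_k<\rho_k$ with
$\rho_k/\sigma_k\to\infty$ such that no wiggle meets any of the intervals
$[\sigma_k,\rho_k]$.
\end{thm}
\begin{proof}
List the targets as $[B_k,C_k]$, $k\ge1$, and put $\W_0=\emptyset$ and
$\rho_0=1$. Given a pattern $\W_{k-1}$ contained in $[0,\rho_{k-1}]$, apply
Proposition~\ref{prop:greedy} with the $k$-th target. This gives a number
$n_k$ and a finite pattern $\W_k$, with model map $\phi_k$. Choose
$\sigma_k>\rho_{k-1}$ so large that $\W_k$ is contained in $[0,\sigma_k)$ and
$\phi_k^{n_k}>C_k$ on $[\sigma_k,\infty)$, and set $\rho_k=(k+1)\sigma_k$.

Let $\W=\bigcup_k\W_k$, with model map $\phi$. Fix $k$ and write $n=n_k$. All
wiggles of $\W\setminus\W_k$ lie in $(\rho_k,\infty)$, so $\phi^n=\phi_k^n$ on
$[0,\rho_k]$. If $t\ge\rho_k$, let $j\le n$ be maximal such that
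$s=\phi^j(t)\ge\rho_k$. By Lemma~\ref{lem:adding}\ref{it:low} and
\eqref{eq:phi},
\[ \phi^n(t)=\phi_k^{n-j}(s)\ge\phi_k^n(s)>C_k. \]
So the crossings of $[B_k,C_k]$ by $\phi^n$ are those by $\phi_k^n$, and these
belong to $\W_k\subset\W$.
\end{proof}

\section{A quasiconformal tract}\label{sec:tracts}

We now thicken the path $\gamma$ to a tract; see Figure~\ref{fig:wiggle}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.5]
\fill[black!15] (-2,3.14)--(0,3.14)--(1,2.5)--(9,2.5) arc (90:-90:1.5)
 --(3,-0.5) arc (90:270:0.5)--(11,-1.5)--(12,3.14)--(14,3.14)--(14,-3.14)
 --(12,-3.14)--(11,-2.5)--(3,-2.5) arc (270:90:1.5)--(9,0.5) arc (-90:90:0.5)
 --(1,1.5)--(0,-3.14)--(-2,-3.14)--cycle;
\draw (-2,3.14)--(0,3.14)--(1,2.5)--(9,2.5) arc (90:-90:1.5)
 --(3,-0.5) arc (90:270:0.5)--(11,-1.5)--(12,3.14)--(14,3.14);
\draw (14,-3.14)--(12,-3.14)--(11,-2.5)--(3,-2.5) arc (270:90:1.5)
 --(9,0.5) arc (-90:90:0.5)--(1,1.5)--(0,-3.14)--(-2,-3.14);
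\node[below] at (0,-3.14) {$r$};
\node[below] at (12,-3.14) {$R$};
\end{tikzpicture}
\caption{The tract $\Theta(S)$ over a wiggle $[r,R]$.}\label{fig:wiggle}
\end{figure}

\begin{prop}[Thickening the path]\label{prop:tract}
For every pattern there is a quasiconformal embedding $\Theta\colon S\to S$
such that, for all $u+iy\in S$:
\begin{enumerate}[(a)]
\item $|\re\Theta(u+iy)-\gamma(u)|\le3$;\label{it:close}
\item if $u$ lies in the passage of a wiggle $[r,R]$, then
$r\le\re\Theta(u+iy)\le R$; for all other $u$, we have
$\Theta(u+iy)=\gamma(u)+iy$.\label{it:straight}
\end{enumerate}
\end{prop}
\begin{proof}
Outside the passages, \ref{it:straight} defines $\Theta$ as a translation on
each piece. Given a wiggle, translate domain and range so that the wiggle is
$[0,\ell]$ and its passage is $[0,3\ell]$, where $\ell\ge6$. With
$\eta=y/(2\pi)\in(-\frac12,\frac12)$, put
\[
\Theta(u+iy)=\begin{cases}
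 u+i\bigl((1-u)y+u(2+\eta)\bigr), & 0\le u\le1,\\
 u+i(2+\eta), & 1\le u\le\ell-3,\\
 \ell-3+i+i(1+\eta)e^{-i\pi(u-\ell+3)/6}, & \ell-3\le u\le\ell+3,\\
 2\ell-u-i\eta, & \ell+3\le u\le3\ell/2,
\end{cases}
\]
and extend to the second half of the passage by
$\Theta(3\ell-\xi)=\ell-\Theta(\xi)$.

The formulas agree where they overlap, and give $\gamma(u)+iy$ at $u=0$ and
$u=3\ell$. The image consists of two funnels, over $[0,1]$ and
$[\ell-1,\ell]$, three horizontal lanes of width $1$ centred at heights $2$,
$0$ and $-2$, and two half-annuli with radii $1/2$ and $3/2$, centred at
$\ell-3+i$ and $3-i$. These pieces meet only along their common ends, so
$\Theta$ is an embedding. On each piece, $\Theta$ is smooth, with derivative
bounded above and Jacobian bounded below by positive absolute constants. Hence
$\Theta$ is quasiconformal. Finally, $\re\Theta=\gamma(u)$ except on the
half-annuli, where both numbers lie in $[\ell-3,\ell]$ or both lie in $[0,3]$.
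\end{proof}

\section{Approximation by an entire function}\label{sec:approx}

The following is a variant of \cite[Theorem~1.7 and Proposition~2.2]{approx},
whose method goes back at least to \cite[Part~III, Problem~158]{PS}. The
factor $w^{-2}$ in the proof takes the place of the enlarged half-plane used
in~\cite{approx}.

\begin{prop}[Entire functions with a given tract]\label{prop:entire}
Let $h\colon\HH\to\C$ be univalent, with $h(w)\to\infty$ as $w\to\infty$. Then
there are an entire function $f$ and a univalent map
$\beta\colon\HH_4\to\HH_2$ with $|\beta(v)|\asymp|v|$ such that
$g=h\circ\beta$ satisfies
\[ g(\HH_4)=\{z\colon|f(z)|>e^4\}\qquad\text{and}\qquad f(g(v))=e^v. \]
\end{prop}
\begin{proof}
For $c\ge1$, let $\Gamma_c$ be the line $\re w=c$, oriented upwards, and set
\[ f_c(z)=\frac1{2\pi i}\int_{\Gamma_c}\frac{e^w}{w^2}\,
   \frac{h'(w)}{h(w)-z}\,dw,\qquad z\notin h(\Gamma_c). \]
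By Koebe's theorem,
\begin{equation}\label{eq:kernel}
 \left|\frac{h'(w)}{h(w)-z}\right|\le4\qquad
 \text{if }\re w\ge1\text{ and }z\notin h(D(w,1)).
\end{equation}
For $z$ in a bounded set, this applies whenever $|w|$ is large. So $f_c$ is
holomorphic off the closed set $h(\Gamma_c)$, and we may shift the contour:
for $c<c'$, the difference $f_{c'}(z)-f_c(z)$ is $e^w/w^2$ if $z=h(w)$ with
$c<\re w<c'$, and is $0$ at all other points where it is defined. Hence
setting $f=f_c$ on $\C\setminus h(\overline{\HH_c})$, for every $c$, defines
an entire function.

If $z\notin h(\HH_2)$, then $f(z)=f_3(z)$. If $z=h(w)$ with $w\in\HH_2$, then
$f(z)=e^w/w^2+f_1(z)$. In both cases, \eqref{eq:kernel} holds along the entire
contour, and gives $|f_c(z)|\le2e^c/c$. Thus
\begin{equation}\label{eq:bounds}
 |f|<14\ \text{ outside }h(\HH_2),\qquad
 |f(h(w))-e^{P(w)}|<6\ \text{ for }w\in\HH_2,
\end{equation}
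where $P(w)=w-2\Log w$.

Since $\re P'>0$ on the convex domain $\HH_2$, the map $P$ is univalent there.
Also $\re P<2$ on $\partial\HH_2$ and $P(w)/w\to1$ as $w\to\infty$, so
$P(\HH_2)\supset\HH_3$. Put $\tilde h=h\circ P^{-1}$ on $\HH_3$.
By~\eqref{eq:bounds}, we have $|f|<e^3+6<e^4$ outside $\tilde h(\HH_3)$, while
$|f(\tilde h(v))e^{-v}-1|<6e^{-3}<0.3$ on $\HH_3$. So
$f\circ\tilde h=\exp\circ L$, where $L$ is holomorphic on $\HH_3$ and
$|L(v)-v|<1/2$. By Rouch\'e's theorem on $D(v,1)$, each $v\in\HH_4$ has
exactly one preimage under $L$, counting multiplicity. Hence
$\beta=P^{-1}\circ L^{-1}$ is univalent on $\HH_4$, and
$g=\tilde h\circ L^{-1}$ is as claimed. Finally, $|P(\beta(v))-v|<1/2$ and
$P(w)/w\to1$ give $|\beta(v)|\asymp|v|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection*{The function}
Take the pattern from Theorem~\ref{thm:pattern}, and let $\Theta$ be as in
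Proposition~\ref{prop:tract}. Then $h_0(w)=\exp\Theta(2\Log w)$ is a
quasiconformal embedding of $\HH$, and $h_0(w)\to\infty$ as $w\to\infty$.
Choose $\psi$ by the measurable Riemann mapping theorem, so that
$h=\psi\circ h_0$ is univalent. After multiplying $\psi$ by a constant, we may
assume that $|\psi(z)|>e^{30}$ for $|z|\ge1$. Let $f$, $\beta$ and $g$ be
given by Proposition~\ref{prop:entire}. For $v\in\HH_4$, write
\[ \zeta(v)=\Theta(2\Log\beta(v))\in S,\qquad\text{so that}\qquad
   g(v)=\psi(e^{\zeta(v)}). \]

Since $|\beta|>2$, we have $\re\zeta\ge0$. So the set
$V=g(\HH_4)=\{|f|>e^4\}$ lies in $\{|z|>e^{30}\}$. As $f\circ g=\exp$, the
function $f$ is transcendental and $f\colon V\to\{|z|>e^4\}$ is a covering
map. Hence $f$ has disjoint type, with $D=D(0,e^5)$. By Montel's theorem, $D$
lies in the Fatou set, and therefore $J(f)\subset V$.

Lift $\psi$ to a quasiconformal homeomorphism $\Psi$ of $\C$, with
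$e^{\Psi(a)}=\psi(e^a)$ and $\Psi(a+2\pi i)=\Psi(a)+2\pi i$. Apply
\eqref{eq:qs} to $\Psi$ with $b=c+2\pi i\lceil|a-c|/2\pi\rceil$. This gives
$|\Psi(a)-\Psi(c)|\le K(|a-c|+2\pi)$. The same argument applies to
$\Psi^{-1}$, so
\begin{equation}\label{eq:qi}
 1+|\Psi(a)-\Psi(c)|\asymp1+|a-c|\qquad(a,c\in\C).
\end{equation}
The map $G=\Psi\circ\zeta$ is a branch of $\log g$. So it is univalent on
$\HH_4$, and its image contains no disc of radius greater than $\pi$. Koebe's
theorem gives the expansion estimate of Eremenko and Lyubich~\cite{EL}:
\begin{equation}\label{eq:expansion}
 |G'(v)|\le\frac{4\pi}{\re v-4}<\frac12\qquad(v\in\HH_{30}).
\end{equation}

\subsection*{The Julia continua}
Let $X$ be a component of $J(f)$. We define continuous functions on $X$ by
\[ v_n=g^{-1}\circ f^n,\qquad \zeta_n=\zeta\circ v_n,\qquad
   x_n=\re\zeta_n=\log|\psi^{-1}\circ f^n|\ge0. \]
Clearly $x_0(z)\to\infty$ as $z\to\infty$. We have
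$e^{v_n}=f^{n+1}=e^{\Psi(\zeta_{n+1})}$. So $v_n\in\HH_{30}$ and, since $X$ is
connected, there are integers $s_1,s_2,\dots$ (the \emph{address} of $X$) with
\begin{equation}\label{eq:address}
 v_n=\Psi(\zeta_{n+1})+2\pi is_{n+1}=\Psi(\zeta_{n+1}+2\pi is_{n+1}).
\end{equation}
Put $b_n=|s_n|$. All implied constants below are independent of $n$ and of the
points of $X$. By \eqref{eq:qi}, and since $|\im\zeta_{n+1}|<\pi$,
\[ |\beta(v_n)|\asymp|v_n|\asymp1+|\zeta_{n+1}+2\pi is_{n+1}|
   \asymp1+\tfrac14\max(x_{n+1},b_{n+1}). \]
Taking logarithms turns these bounded factors into bounded errors. As $\gamma$
is $1$-Lipschitz, Proposition~\ref{prop:tract}\ref{it:close} yields
\[ x_n=\gamma\bigl(2\log|\beta(v_n)|\bigr)+O(1)
      =\phi_{[b_{n+1}]}(x_{n+1})+O(1). \]
This is \eqref{eq:shadow}.

Next let $z,z'\in X$, and put $\delta_n=|\Psi(\zeta_n(z))-\Psi(\zeta_n(z'))|$.
Since $\Psi(\zeta_n)=G(v_n)$, we have $\delta_n\le\delta_{n+1}/2$ by
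\eqref{eq:expansion} and~\eqref{eq:address}. Moreover,
$z=e^{\Psi(\zeta_0(z))}$, and $\exp$ is $1$-Lipschitz from the Euclidean to
the spherical metric. So, by~\eqref{eq:qi},
\[ d(z,z')\le\delta_0\le2^{-n}\delta_n
   =O\bigl(2^{-n}(1+|x_n(z)-x_n(z')|)\bigr). \]
This is \eqref{eq:separate}. By Theorem~\ref{thm:criterion},
$X\cup\{\infty\}$ is a pseudo-arc.

\subsection*{The lower order}
We have $f(g(t))=e^t$ and, by Koebe's theorem, $g(t)=O(t^2)$ as $t\to+\infty$.
So the lower order of $f$ is at least $1/2$.

For the opposite inequality, let $\sigma_k$ and $\rho_k$ be as in
Theorem~\ref{thm:pattern}, and put
$r_k=\min\{|\psi(z)|\colon|z|=e^{\rho_k}\}$. By
Proposition~\ref{prop:tract}\ref{it:straight}, $h_0^{-1}$ is holomorphic
wherever it is defined in the annulus $A_k=\{e^{\sigma_k}<|z|<e^{\rho_k}\}$.
So $\bar\partial\psi=0$ almost everywhere on $A_k$, and $\psi$ is conformal
there. By~\eqref{eq:qs}, the annulus $\psi(A_k)$ lies in $\{1<|z|<Kr_k\}$, and
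it surrounds $0$. Comparing moduli gives
\[ \log r_k\ge\rho_k-\sigma_k-\log K. \]

Now let $z=g(v)\in V$ with $|z|\le r_k$; then $\re\zeta(v)\le\rho_k$. The
wiggles to the left of $\rho_k$ have total length at most $\sigma_k$, so
$\gamma$ reaches $\rho_k$ by time $\rho_k+2\sigma_k$. At all later times,
$\re\Theta>\rho_k$, by Proposition~\ref{prop:tract}\ref{it:straight}. Hence
$2\log|\beta(v)|\le\rho_k+2\sigma_k$, and
\[ \log|f(z)|\le|v|\asymp|\beta(v)|\le e^{\rho_k/2+\sigma_k}. \]
Since $|f|\le e^4$ outside $V$, we conclude that
\[ \frac{\log\log M(r_k,f)}{\log r_k}\le
   \frac{\rho_k/2+\sigma_k+O(1)}{\rho_k-\sigma_k-\log K}
   \longrightarrow\frac12\qquad(k\to\infty). \]
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{RRRS11}

\bibitem[AIM09]{AIM}
K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential
equations and quasiconformal mappings in the plane}, Princeton University
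Press, 2009.

\bibitem[BR21]{BR}
T.~G. Benitez and L.~Rempe, \emph{A bouquet of pseudo-arcs},
arXiv:2105.10391.

\bibitem[Bin51]{bing}
R.~H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific
J. Math. \textbf{1} (1951), 43--51.

\bibitem[Bis15]{bishop}
C.~J. Bishop, \emph{Models for the Eremenko--Lyubich class}, J. Lond. Math.
Soc. (2) \textbf{92} (2015), 202--221.

\bibitem[Ere89]{eremenko}
A.~E. Eremenko, \emph{On the iteration of entire functions}, Banach Center
Publ. \textbf{23} (1989), 339--345.

\bibitem[EL92]{EL}
A.~E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some classes
of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[Fat26]{fatou}
P.~Fatou, \emph{Sur l'it\'eration des fonctions transcendantes enti\`eres},
Acta Math. \textbf{47} (1926), 337--370.

\bibitem[Hen64]{henderson}
G.~W. Henderson, \emph{The pseudo-arc as an inverse limit with one binding
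map}, Duke Math. J. \textbf{31} (1964), 421--425.

\bibitem[PS72]{PS}
G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and theorems in analysis~I},
Springer, 1972.

\bibitem[Pom92]{pommerenke}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Rem09]{rigidity}
L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire
functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[Rem14]{approx}
L.~Rempe-Gillen, \emph{Hyperbolic entire functions with full hyperbolic
dimension and approximation by Eremenko--Lyubich functions}, Proc. Lond. Math.
Soc. (3) \textbf{108} (2014), 1193--1225.

\bibitem[Rem16]{arclike}
L.~Rempe, \emph{Arc-like continua, Julia sets of entire functions, and
Eremenko's Conjecture}, arXiv:1610.06278.

\bibitem[RRRS11]{RRRS}
G.~Rottenfu{\ss}er, J.~R\"uckert, L.~Rempe and D.~Schleicher, \emph{Dynamic
rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173} (2011),
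77--125.

\bibitem[Six18]{sixsmith}
D.~J. Sixsmith, \emph{Dynamics in the Eremenko--Lyubich class}, Conform. Geom.
Dyn. \textbf{22} (2018), 185--224; arXiv:1709.09095.

\end{thebibliography}

\end{document}
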